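\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{teo}{Theorem}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Irreducibility of induced $GL(m|n)$-modules]{A short proof of the irreducibility criterion for induced $GL(m|n)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marko proved that an induced module $H^0_G(\lambda)$ over the supergroup $G=GL(m|n)$ is irreducible exactly when $\lambda$ is typical and the corresponding induced module over $GL(m)\times GL(n)$ is irreducible. We derive this directly from the definition of $H^0_G(\lambda)$, using the block Gauss factorization, one identity of $2\times 2$ matrices and one comparison of weights. No representation theory of supergroups or Lie superalgebras is assumed.
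\end{abstract}

\maketitle

\section*{Introduction}

Every simple module over a general linear group or supergroup is the socle of an induced module, and one would like to know when the socle is the whole module. For supergroups in characteristic zero, the answer is the typicality condition of Kac \cite{kac1,kac2}. Marko \cite{marko} found the answer in positive characteristic.

Fix a field $K$ whose characteristic is zero or odd. Write $G=GL(m|n)$ and $G_{ev}=GL(m)\times GL(n)$, and let $B$ and $B_{ev}$ be their lower triangular subgroups. Throughout, $\lambda=(\lambda^+_1,\ldots,\lambda^+_m|\lambda^-_1,\ldots,\lambda^-_n)$ is a dominant integral weight, so that $\lambda^+$ and $\lambda^-$ are weakly decreasing sequences of integers. Put $H^0_G(\lambda)=ind_B^G(K_\lambda)$ and $H^0_{G_{ev}}(\lambda)=ind_{B_{ev}}^{G_{ev}}(K_\lambda)$. The weight $\lambda$ is \emph{typical} if all the integers
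\[
\omega_{ij}=\lambda^+_i+\lambda^-_j+m+1-i-j\qquad(1\leq i\leq m,\ 1\leq j\leq n)
\]
are nonzero in $K$. The aim of this note is an elementary proof of the following result.

\begin{teo}[Marko]\label{main}
For $H^0_G(\lambda)$ to be irreducible over $G$ it is necessary and sufficient that $\lambda$ be typical and that $H^0_{G_{ev}}(\lambda)$ be irreducible over $G_{ev}$.
\end{teo}

The main task is to find the image of a highest vector under the product of all odd lowering operators. In \cite{marko} these operators are evaluated on bideterminants with the help of identities of Jacobi and Muir. The criterion appears again in Zubkov's study of induction from different Borel subsupergroups (Proposition 12.10 of \cite{z2}). For Kac modules, Zhang \cite{zhang} evaluates the product by nested commutator expansions in the enveloping superalgebra, and Li and Shu \cite{ls} obtain the criterion from homomorphisms between modules induced from adjacent Borel subsupergroups. Recently Shibata \cite{shi} extended Theorem \ref{main} to a class of supergroups of type I. He uses the PBW decomposition of the distribution algebra, a chain of positive root systems, and a natural map between the Kac functor and its dual.

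Our proof takes place inside the single space of functions $H^0_G(\lambda)$. Its elements are polynomials in $mn$ odd variables, and the odd raising operators $e_k$ are the partial derivatives. We can therefore write down in advance nonzero monomials $v_0,\ldots,v_{mn}$ with $e_kv_k=v_{k-1}$. The lowering operator $f_k$ annihilates $v_k$ because a sum of $k+1$ distinct positive integers exceeds $1+\ldots+k+k$. The anticommutator of $e_k$ and $f_k$ then gives $f_kv_{k-1}$. We need no formula for $f_k$ and no commutation relation between operators with different indices. Distribution algebras, the PBW theorem, Kac modules, duality and changes of the Borel subsupergroup are also absent from the proof.

Three ingredients have earlier sources. Lemma \ref{structure}, which we reprove, is due to Zubkov (Lemma 5.2 of \cite{z1}). Treating the odd roots one at a time by a $GL(1|1)$ relation is the idea behind Serganova's odd reflections (Lemma 4.2 and Theorem 4.3 of \cite{bk}). It is used in \cite{zhang} and \cite{shi}, the works closest to this note, and we take the roots in the same order as \cite{marko} and \cite{shi}. Finally, the deduction of the theorem from the product formula is a dual version of an argument of Kac; compare Proposition 3.1 of \cite{zhang}.

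\section{Definitions and notation}

For a commutative superalgebra $A$, the group $G(A)$ consists of the invertible block matrices
\[
x=\begin{pmatrix}X_{11}&X_{12}\\ X_{21}&X_{22}\end{pmatrix}
\]
whose diagonal blocks, of sizes $m$ and $n$, have even entries and whose other blocks have odd entries. We regard elements of $K[G]$ as functions $G(A)\to A$ natural in $A$. The induced module is
\[
H=H^0_G(\lambda)=\{\varphi\in K[G]\mid \varphi(bx)=\lambda(b)\varphi(x)\text{ for all }A,\ b\in B(A),\ x\in G(A)\},
\]
and $g\in G(A)$ acts $A$-linearly on $A\otimes H$ by $(g\varphi)(x)=\varphi(xg)$. As for any comodule, the submodule generated by a graded subspace $L$ is the smallest subspace $W$ such that $G(A)L\subseteq A\otimes W$ for all $A$.

The $G_{ev}$-module $M=H^0_{G_{ev}}(\lambda)\subseteq K[G_{ev}]$ is defined in the same way. We write weights of the diagonal torus as $\mu=\sum_i\mu^+_i\epsilon_i+\sum_j\mu^-_j\delta_j$. The only result quoted in the proof of Theorem \ref{main} is the following classical fact (II.2.2 and II.2.6 of \cite{jan}).
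\begin{itemize}
\item[$(*)$] The weight space $M_\lambda$ is one-dimensional. Every weight of $M$ is obtained from $\lambda$ by adding a nonnegative integral combination of the roots $\epsilon_{i+1}-\epsilon_i$ and $\delta_{j+1}-\delta_j$.
\end{itemize}
Fix a nonzero vector $v\in M_\lambda$.

The odd entries of $x\in G(A)$ generate a nilpotent ideal, so $X_{11}$ is invertible. Hence $x$ has a unique Gauss factorization
\begin{equation}\label{gauss}
x=\begin{pmatrix}1&0\\ Z&1\end{pmatrix}h\begin{pmatrix}1&Y\\ 0&1\end{pmatrix},\qquad h\in G_{ev}(A),
\end{equation}
given by $Z=X_{21}X_{11}^{-1}$, $Y=X_{11}^{-1}X_{12}$ and $h=\mathrm{diag}(X_{11},X_{22}-X_{21}Y)$. Let $U^-$ and $U^+$ be the subsupergroups formed by the left and the right factors. Let $\Lambda=\bigoplus_r\Lambda^r$ be the exterior algebra on the entries $y_{ij}$ of $Y$, where $1\leq i\leq m$ and $1\leq j\leq n$.

For odd $\theta\in A$, denote by $\theta E_{ab}$ the matrix with entry $\theta$ at the position $(a,b)$ and zeros elsewhere. Define linear operators $e_{ij}$ and $f_{ij}$ on $H$ by
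\begin{equation}\label{ef}
(1+\theta E_{i,m+j})\varphi=\varphi+\theta\,e_{ij}\varphi,\qquad
(1-\theta E_{m+j,i})\varphi=\varphi+\theta\,f_{ij}\varphi .
\end{equation}
These equations are definitions for $A=K\oplus K\theta$, and they hold for every $A$ by naturality. Each $G$-submodule of $H$ is stable under $e_{ij}$ and $f_{ij}$.

Put $N=mn$ and number the pairs $(i,j)$ from $1$ to $N$ by
\[
k=n(m-i)+j.
\]
Thus we read the rows of $Y$ from left to right, starting with the bottom row. We write $y_k,e_k,f_k,\omega_k$ for $y_{ij},e_{ij},f_{ij},\omega_{ij}$ and set $\alpha_k=\delta_j-\epsilon_i$. For $S\subseteq\{1,\ldots,N\}$, let $y_S$ and $f_S$ be the products of the $y_k$ and of the $f_k$ over $k\in S$, with indices decreasing from left to right.

\section{Basic formulas}

\begin{lm}\label{structure}
As a $G_{ev}$-module, $H$ is the direct sum of the tensor products $H_r=\Lambda^r\otimes M$ for $0\leq r\leq N$. The variable $y_k$ has weight $\alpha_k$, and $e_k$ is the left partial derivative $\partial/\partial y_k$.
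\end{lm}

\begin{proof}
Use $(Z,h,Y)$ from \eqref{gauss} as coordinates on $G$. Left multiplication by $U^-$ translates $Z$ arbitrarily and fixes $h$ and $Y$. Left multiplication by $b\in B_{ev}(A)$ changes $(h,Y)$ to $(bh,Y)$. Since $B=U^-B_{ev}$, the elements of $H$ are exactly the polynomials in the $y_k$ whose coefficients are functions of $h$ belonging to $M$.

Right multiplication by $t=\mathrm{diag}(t_1,t_2)\in G_{ev}(A)$ changes $(h,Y)$ to $(ht,t_1^{-1}Yt_2)$. This gives the $G_{ev}$-structure and the weight of $y_k$. Right multiplication by $1+\theta E_{i,m+j}$ adds $\theta$ to $y_{ij}$ and fixes the other coordinates. This gives $e_k$.
\end{proof}

\begin{lm}\label{relation}
If $\varphi\in H$ has weight $\mu$ and $k$ corresponds to $(i,j)$, then $f_k\varphi$ has weight $\mu+\alpha_k$ and
\[
(e_kf_k+f_ke_k)\varphi=(\mu^+_i+\mu^-_j)\varphi .
\]
\end{lm}

\begin{proof}
Conjugating $1-\theta E_{m+j,i}$ by a diagonal matrix $t$ replaces $\theta$ by $\alpha_k(t)\theta$, which proves the first claim. For independent odd variables $\theta$ and $\eta$ we have
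\[
\begin{pmatrix}1&0\\ -\eta&1\end{pmatrix}
\begin{pmatrix}1&\theta\\ 0&1\end{pmatrix}
=
\begin{pmatrix}1&\theta\\ 0&1\end{pmatrix}
\begin{pmatrix}1&0\\ -\eta&1\end{pmatrix}
\begin{pmatrix}1+\theta\eta&0\\ 0&1+\theta\eta\end{pmatrix}.
\]
Place these matrices in the rows and columns $i$ and $m+j$, and apply both sides to $\varphi$. The last matrix multiplies $\varphi$ by $1+(\mu^+_i+\mu^-_j)\theta\eta$. By \eqref{ef}, the coefficient of $\theta\eta$ is $f_ke_k\varphi$ on the left and $(\mu^+_i+\mu^-_j)\varphi-e_kf_k\varphi$ on the right.
\end{proof}

\begin{lm}\label{span}
If $L$ is a $G_{ev}$-submodule of $M=H_0$, then the $G$-submodule of $H$ generated by $L$ is $\sum_Sf_SL$.
\end{lm}

\begin{proof}
The submodule generated by $L$ contains every $f_SL$. For the reverse inclusion, apply the three factors of \eqref{gauss} to $L$. The factor from $U^+(A)$ fixes $L$ pointwise, because it only translates $Y$. The factor $h$ preserves $A\otimes L$. The factor from $U^-(A)$ is a product of matrices $1-\theta_kE_{m+j,i}$ taken in the order $k=N,\ldots,1$. By \eqref{ef}, it maps $A\otimes L$ into $A\otimes\sum_Sf_SL$.
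\end{proof}

By $(*)$ and Lemma \ref{structure}, $H_r$ is the sum of the weight spaces of $H$ whose weights $\mu$ satisfy $\sum_j\mu^-_j=\sum_j\lambda^-_j+r$. Lemma \ref{relation} therefore gives
\begin{equation}\label{degree}
f_kH_r\subseteq H_{r+1},\qquad\text{where }H_{N+1}=0.
\end{equation}

\section{Image of $v$ under $f_N\cdots f_1$}

Put $v_0=v$ and $v_k=y_k\cdots y_1v\in H_k$. By Lemma \ref{structure}, these vectors are nonzero and $e_kv_k=v_{k-1}$.

\begin{pr}\label{key}
For $1\leq k\leq N$ we have $f_kv_{k-1}=\omega_kv_k$. Consequently,
\[
f_N\cdots f_1v=\omega_1\cdots\omega_N\,v_N.
\]
\end{pr}

\begin{proof}
Define an additive function $d$ from weights to integers by $d(\epsilon_i)=n(i-m)$ and $d(\delta_j)=j$. Then $d(\alpha_s)=s$ for every $s$, and $(*)$ shows that $d\geq d(\lambda)$ on the weights of $M$. A nonzero monomial in $\Lambda^{k+1}$ contains $k+1$ distinct variables, so on every weight of $H_{k+1}$ we have
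\[
d\geq d(\lambda)+(1+\ldots+k)+(k+1).
\]
However, $f_kv_k$ lies in $H_{k+1}$, in a weight space on which $d=d(\lambda)+(1+\ldots+k)+k$. Hence $f_kv_k=0$.

Let $k$ correspond to $(i,j)$ and let $\mu$ be the weight of $v_k$. By Lemma \ref{relation},
\[
f_kv_{k-1}=f_ke_kv_k=(e_kf_k+f_ke_k)v_k=(\mu^+_i+\mu^-_j)v_k.
\]
Among $y_1,\ldots,y_k$, exactly $j$ lie in the $i$-th row of $Y$ and exactly $m-i+1$ lie in the $j$-th column. Thus
\[
\mu^+_i+\mu^-_j=(\lambda^+_i-j)+(\lambda^-_j+m-i+1)=\omega_k.\qedhere
\]
\end{proof}

\section{The conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H$ is irreducible, and let $L$ be a nonzero $G_{ev}$-submodule of $M$. By Lemma \ref{span}, $H=\sum_Sf_SL$. Comparing the components of degrees $0$ and $N$ by means of \eqref{degree}, we get
\[
M=L\qquad\text{and}\qquad H_N=f_N\cdots f_1M.
\]
The first equality shows that $M$ is irreducible. Since $M_\lambda=Kv$, comparing weights in the second shows that $v_N$ is a multiple of $f_N\cdots f_1v$. Hence $f_N\cdots f_1v\neq0$, and $\lambda$ is typical by Proposition \ref{key}.

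Conversely, suppose that $M$ is irreducible and $\lambda$ is typical. Let $W$ be a $G$-submodule of $H$ containing a nonzero element $\sum_Sy_Sw_S$, where $w_S\in M$. Choose $S$ maximal with $w_S\neq0$. Applying the derivatives $e_k$ for all $k\in S$ gives $w_S\in W$. So $W\cap M\neq0$, and therefore $v\in M\subseteq W$. Proposition \ref{key} now gives $v_N\in W$. The $G_{ev}$-module $H_N=\Lambda^N\otimes M$ is irreducible because $\dim\Lambda^N=1$, and so $H_N\subseteq W$. Every element $y_Sw$ with $w\in M$ is, up to sign, an iterated derivative of $y_N\cdots y_1w\in H_N$. Thus $W=H$.
\end{proof}

We finish by recovering the two corollaries stated in \cite{marko}. They concern the Weyl module and the Kac module
\[
V_G(\lambda)=Dist(G)\otimes_{Dist(P)}V_{G_{ev}}(\lambda),\qquad
K_G(\lambda)=Dist(G)\otimes_{Dist(P)}L_{G_{ev}}(\lambda).
\]
Here $P=G_{ev}U^+$, and $V_{G_{ev}}(\lambda)$ and $L_{G_{ev}}(\lambda)$ are the Weyl module and the simple module of highest weight $\lambda$ over $G_{ev}$, with $U^+$ acting trivially.

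\begin{cor}
The module $V_G(\lambda)$ is irreducible exactly when $\lambda$ is typical and $V_{G_{ev}}(\lambda)$ is irreducible.
\end{cor}

\begin{proof}
The modules $V_G(\lambda)$ and $V_{G_{ev}}(\lambda)$ are the contravariant duals of $H$ and $M$ (Proposition 5.8 of \cite{z1} and II.2.13 of \cite{jan}), and duality preserves irreducibility.
\end{proof}

\begin{cor}
The module $K_G(\lambda)$ is irreducible exactly when $\lambda$ is typical.
\end{cor}

\begin{proof}
The socle of $M$ is $L=L_{G_{ev}}(\lambda)$, and it contains $v$ (II.2.3 and II.2.4 of \cite{jan}). Differentiation shows, as above, that every nonzero $G$-submodule of $H$ meets $M$ and hence contains $L$. Therefore the submodule $W=\sum_Sf_SL$ generated by $L$ is irreducible. The inclusion of $P$-modules $L\to W$ induces a surjection $K_G(\lambda)\to W$, and $\dim K_G(\lambda)=2^N\dim L$ by the PBW theorem (Lemma 3.1 of \cite{bk}). So $K_G(\lambda)$ is irreducible exactly when $\dim W=2^N\dim L$.

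If $\lambda$ is not typical, then $f_N\cdots f_1v=0$ and $\dim W<2^N\dim L$. If $\lambda$ is typical, then $W$ contains $v_N$, hence $\Lambda^N\otimes L$, and hence, by differentiation, $\Lambda\otimes L$. In this case $\dim W=2^N\dim L$.
\end{proof}

\end{document}
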